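# Hypercontractivity for nonautonomous Kolmogorov equations from one maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angiuli, Lorenzi and Lunardi proved hypercontractivity and a logarithmic Sobolev inequality for nonautonomous Kolmogorov equations with dissipative drift, and deduced the asymptotic behaviour of the evolution operator. We derive these results from one elementary maximum principle in two space variables. Applying it twice gives hypercontractivity directly, without gradient estimates, entropy, stochastic calculus or Gross's argument. The range of exponents obtained is larger than the original one and is optimal.

## 1. Setting and results

Let $I$ be an open right half-line, and consider on $\mathbb R^d$ the operators
$$\mathcal A(t)=\operatorname{Tr}(Q(t)D^2)+\langle b(t,x),\nabla\rangle,\qquad t\in I.$$
We assume Hypotheses 2.1 of [1]. The coefficients $Q$, $b$ and $\nabla_x b$ are locally Hölder continuous. There is a positive $\varphi\in C^2(\mathbb R^d)$, tending to $\infty$ at infinity, with $\mathcal A(t)\varphi\le a-c\varphi$ for some constants $a,c>0$. Finally, $Q(t)$ is symmetric, and
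$$\eta\,\mathrm{Id}\le Q(t)\le\Lambda\,\mathrm{Id},\qquad \langle b(t,x)-b(t,y),x-y\rangle\le-k|x-y|^2 \tag{1}$$
with $\eta,k>0$. In the notation of [1], $\eta=\eta_0$ and $k=|r_0|$.

As in [1], the results concern the evolution operator $G(t,s)$ and the measures $\mu_t$ constructed in [13]. We use only (1), the continuity of $b$, and the following defining properties.

* The $G(t,s)$, $t\ge s$, are given by probability kernels, and $G(t,r)G(r,s)=G(t,s)$. For $f\in C_b(\mathbb R^d)$, the function $u=G(\cdot,s)f$ is bounded and continuous for $t\ge s$, is $C^{1,2}$ for $t>s$, and solves $\partial_tu=\mathcal A(t)u$, $u(s)=f$.
* The $\mu_t$ form a tight family of probability measures. Writing $m_t(f)=\int f\,d\mu_t$, we have
$$m_t(G(t,s)f)=m_s(f),\qquad f\in C_b(\mathbb R^d). \tag{2}$$

Let $\|\cdot\|_{p,t}$ be the norm of $L^p(\mu_t)$. By Jensen's inequality and (2), $G(t,s)$ extends to a contraction from $L^p(\mu_s)$ to $L^p(\mu_t)$. Put
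$$L=\frac\Lambda k,\qquad \sigma(\tau)=\frac\eta k\,(e^{2k\tau}-1),\qquad R(\tau)=1+\frac{\sigma(\tau)}L=1+\frac\eta\Lambda\,(e^{2k\tau}-1).$$

**Theorem 1.** *Let $s<t$ be in $I$ and let $1<p,q<\infty$.*

*(i) If $p-1\le R(t-s)(q-1)$, then*
$$\|G(t,s)f\|_{p,t}\le\|f\|_{q,s}\qquad\text{for all }f\in L^q(\mu_s).$$

*(ii) For all $f\in C^1_b(\mathbb R^d)$,*
$$\int|f|^p\log|f|\,d\mu_s\le\frac1p\,m_s(|f|^p)\log m_s(|f|^p)+\frac{pL}2\int_{\{f\ne0\}}|f|^{p-2}|\nabla f|^2\,d\mu_s.$$

Part (ii) is [1, Theorem 3.3], with the same constant. Part (i) contains the hypercontractivity theorem [1, Theorem 4.1], which has $e^{2k\tau\eta/\Lambda}$ in place of $R(\tau)$. Indeed, Bernoulli's inequality gives $e^{2k\tau\eta/\Lambda}\le R(\tau)$, strictly if $\eta<\Lambda$ and $\tau>0$. Section 5 shows that $R$ cannot be increased.

For the asymptotic behaviour, let $A_p(t,s)$ and $B_p(t,s)$ be the norms of $G(t,s)-m_s$ and $\nabla G(t,s)$ as operators from $L^p(\mu_s)$ to $L^p(\mu_t)$. Set
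$$\mathfrak A_p=\Big\{\omega\in\mathbb R:\sup_{t>s}e^{-\omega(t-s)}A_p(t,s)<\infty\Big\},\qquad 
\mathfrak B_p=\Big\{\omega\in\mathbb R:\sup_{t\ge s+1}e^{-\omega(t-s)}B_p(t,s)<\infty\Big\},$$
where the suprema run over both $s$ and $t$ in $I$.

**Theorem 2** ([1, Theorem 5.3 and Corollary 5.4]). *The sets $\mathfrak A_p$ and $\mathfrak B_p$, $1<p<\infty$, all coincide, and they contain $-k$.*

### Previous proofs

The proof of hypercontractivity in [1] follows the scheme of Bakry–Émery [4] and Gross [12]. It has four stages:

1. the gradient estimate $|\nabla G(t,s)f|\le e^{-k(t-s)}G(t,s)|\nabla f|$, taken from [13];
2. convergence of $G(t,s)f$ to $m_s(f)$;
3. differentiation of an entropy along the flow, which gives (ii);
4. differentiation of $\|G(t,s)f\|_{p(t),t}$, which turns (ii) into hypercontractivity.

The last two stages require differentiating integrals against $\mu_t$, regularity of the density of $\mu_t$, and a cut-off argument each.

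The most economical treatments I know keep this scheme. Cheng and Thalmaier [10] simplify and extend [1] probabilistically. They use a derivative formula for stage 1, coupling for stage 2 and Itô's formula with stopping times for stage 3, and then deduce hypercontractivity from the logarithmic Sobolev inequality. For logarithmic Sobolev inequalities by gradient commutation and interpolation, see also Collet–Malrieu [11], Cattiaux–Guillin [9] and Monmarché–Ren–Wang [14].

### What is new

We replace this scheme by one comparison lemma (Lemma 3), proved by examining derivatives at a maximum point. Two solutions of a scalar linear ODE turn the lemma into the two inequalities of Proposition 4. Hypercontractivity follows by applying one after the other, and (ii) is the infinitesimal form of the second. We never differentiate the equation, the measures $\mu_t$, or the map $s\mapsto G(t,s)$. Sections 2 and 3 contain the whole proof of Theorem 1 and quote no functional inequality or gradient bound.

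The ingredients have antecedents. In the autonomous case, Proposition 4(a) is Wang's Harnack inequality [17], and Proposition 4(b) is the hypercontractivity of Hamilton–Jacobi equations of Bobkov, Gentil and Ledoux [6]. Related local inequalities and commutation properties are obtained by semigroup methods in [3, 5]. Doubling of variables is classical [8], and is used as an analytic substitute for coupling in [15]. Multi-point maximum principles were used by Borell [7] for the Ehrhard inequality and by Andrews, Hauer and Slegers [2] for parabolic Harnack inequalities.

The contribution here is to obtain both inequalities of Proposition 4 from the same maximum principle and to derive Theorems 1 and 2 from them. To my knowledge, the optimal range in (i) has not been stated before for this class of operators. We do not revisit the compactness corollary of [1] or its section on convergent coefficients.

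## 2. The maximum principle

Let $\mathcal P$ be the set of bounded continuous functions on $\mathbb R^d$ with positive infimum. For $f,g\in\mathcal P$ and $\lambda>0$, write
$$f\prec_\lambda g\quad\text{if}\quad f(x)\le g(y)\exp\frac{|x-y|^2}{2\lambda}\quad\text{for all }x,y\in\mathbb R^d.$$
For $\alpha>0$, put $G_\alpha(t,s)f=\big(G(t,s)f^\alpha\big)^{1/\alpha}$. This function is again in $\mathcal P$.

**Lemma 3.** *Let $\alpha,\beta>0$ and $f,g\in\mathcal P$. Let $\lambda:[s,T]\to(0,\infty)$ be a $C^1$ function with*
$$\big(\tfrac12\lambda'(t)-k\lambda(t)\big)\mathrm{Id}+(\alpha-\beta)Q(t)\le0. \tag{3}$$
*If $f\prec_{\lambda(s)}g$, then $G_\alpha(t,s)f\prec_{\lambda(t)}G_\beta(t,s)g$ for all $t\in[s,T]$.*

*Proof.* Write $Q[\xi]=\langle Q(t)\xi,\xi\rangle$. The functions $U=\log G_\alpha(\cdot,s)f$ and $V=\log G_\beta(\cdot,s)g$ are bounded, and by the chain rule
$$\partial_tU=\mathcal AU+\alpha Q[\nabla U],\qquad \partial_tV=\mathcal AV+\beta Q[\nabla V].$$
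Suppose the conclusion fails. Then we can fix $\delta>0$ such that, for every small $\varepsilon>0$, the function
$$\Phi(t,x,y)=U(t,x)-V(t,y)-\frac{|x-y|^2}{2\lambda(t)}-\delta(t-s)-\frac\varepsilon2|y|^2$$
has a positive supremum on $[s,T]\times\mathbb R^{2d}$. Since $\Phi\to-\infty$ as $|x|+|y|\to\infty$, the supremum is attained at some point $(t,x,y)$. The hypothesis $f\prec_{\lambda(s)}g$ forces $t>s$.

Put $\xi=(x-y)/\lambda(t)$. Positivity of the maximum gives
$$\lambda(t)|\xi|^2+\varepsilon|y|^2\le2\|U\|_\infty+2\|V\|_\infty.$$
Hence $\xi=O(1)$ and $\varepsilon y=O(\sqrt\varepsilon)$ as $\varepsilon\to0$. At the maximum point,
$$\partial_t\Phi\ge0,\qquad\nabla U(t,x)=\xi,\qquad\nabla V(t,y)=\xi-\varepsilon y,\qquad D^2U(t,x)-D^2V(t,y)\le\varepsilon\,\mathrm{Id}.$$
The last inequality holds because $z\mapsto\Phi(t,x+z,y+z)$ is maximal at $z=0$. Therefore
$$\begin{aligned}
\delta&\le\tfrac12\lambda'|\xi|^2+\partial_tU(t,x)-\partial_tV(t,y)\\
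&\le\tfrac12\lambda'|\xi|^2+\varepsilon\operatorname{Tr}Q+\langle b(t,x)-b(t,y),\xi\rangle+\langle b(t,y),\varepsilon y\rangle+\alpha Q[\xi]-\beta Q[\xi-\varepsilon y].
\end{aligned}$$
By (1), we have $\langle b(t,x)-b(t,y),\xi\rangle\le-k\lambda|\xi|^2$ and $\langle b(t,y),\varepsilon y\rangle\le\langle b(t,0),\varepsilon y\rangle=O(\sqrt\varepsilon)$. Thus, by (3),
$$\delta\le\big(\tfrac12\lambda'-k\lambda\big)|\xi|^2+(\alpha-\beta)Q[\xi]+O(\sqrt\varepsilon)\le O(\sqrt\varepsilon).$$
This is false for small $\varepsilon$. ∎

We apply the lemma once with $\alpha<\beta$ and once with $\alpha>\beta$.

**Proposition 4.** *Let $f,g\in\mathcal P$ and $s\in I$.*

*(a) If $q>1$ and $t>s$, then $G(t,s)f\prec_{(q-1)\sigma(t-s)}G_q(t,s)f$.*

*(b) If $p>q\ge1$ and $f\prec_{(p-q)L}g$, then $\|f\|_{p,s}\le\|g\|_{q,s}$.*

*Proof.* (a) By mollification and dominated convergence, we may assume that $\log f$ is Lipschitz, with constant $K$. Since $K|x-y|\le\varepsilon K^2/2+|x-y|^2/(2\varepsilon)$, we have $f\prec_\varepsilon e^{\varepsilon K^2/2}f$. The function
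$$\lambda(t)=(q-1)\sigma(t-s)+\varepsilon e^{2k(t-s)}$$
satisfies $\lambda(s)=\varepsilon$ and $\frac12\lambda'-k\lambda=(q-1)\eta$. So (3) holds with $(\alpha,\beta)=(1,q)$. Apply Lemma 3 and let $\varepsilon\to0$.

(b) Fix $r\in(q,p)$. The function
$$\lambda(t)=(r-q)L+(p-r)Le^{2k(t-s)}$$
satisfies $\lambda(s)=(p-q)L$ and $\frac12\lambda'-k\lambda=-(r-q)\Lambda$. So (3) holds with $(\alpha,\beta)=(r,q)$. Let $E_t$ be the ball of radius $\lambda(t)^{1/4}$ about the origin. Lemma 3 gives
$$\sup_{E_t}G_r(t,s)f\le e^{2/\sqrt{\lambda(t)}}\inf_{E_t}G_q(t,s)g.$$
As $t\to\infty$, we have $\lambda(t)\to\infty$, so $\mu_t(E_t)\to1$ by tightness. For large $t$ we may therefore average over $E_t$:
$$\Big(\frac1{\mu_t(E_t)}\int_{E_t}G(t,s)f^r\,d\mu_t\Big)^{1/r}\le e^{2/\sqrt{\lambda(t)}}\Big(\frac1{\mu_t(E_t)}\int_{E_t}G(t,s)g^q\,d\mu_t\Big)^{1/q}.$$
The integrands are uniformly bounded, so by (2) the two sides tend to $\|f\|_{r,s}$ and $\|g\|_{q,s}$. Finally, let $r\uparrow p$. ∎

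## 3. Proof of Theorem 1

**(i)** It suffices to treat the largest admissible $p$, for which $(p-q)L=(q-1)\sigma(t-s)$. Let $f\in\mathcal P$. Proposition 4(a) says that $G(t,s)f\prec_{(p-q)L}G_q(t,s)f$. By Proposition 4(b) at time $t$, and then (2),
$$\|G(t,s)f\|_{p,t}\le\|G_q(t,s)f\|_{q,t}=\|f\|_{q,s}.$$
For $f\in C_b$, apply this to $|f|+\varepsilon$, use $|G(t,s)f|\le G(t,s)|f|$, and let $\varepsilon\to0$. The general case follows by density.

**(ii)** We linearize Proposition 4(b), as in [6]. Let $v\in C^2_b$, and choose $K>0$ with $D^2v\ge-K\,\mathrm{Id}$. For $0<\lambda<1/K$, Taylor's formula and completion of the square give
$$v(y)+\frac{|x-y|^2}{2\lambda}\ge v(x)+\langle\nabla v(x),y-x\rangle+\frac{1-K\lambda}{2\lambda}|x-y|^2\ge v_\lambda(x),$$
where
$$v_\lambda=v-\frac{\lambda|\nabla v|^2}{2(1-K\lambda)}.$$
Thus $e^{v_\lambda}\prec_\lambda e^v$. Take $\lambda=\varepsilon L$ and apply Proposition 4(b) with exponents $1+\varepsilon$ and $1$:
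$$m_s\big(e^{(1+\varepsilon)v_{\varepsilon L}}\big)\le m_s(e^v)^{1+\varepsilon}.$$
Equality holds at $\varepsilon=0$. Since $v$ and $\nabla v$ are bounded, we may compare derivatives there, and obtain
$$m_s(ve^v)\le m_s(e^v)\log m_s(e^v)+\frac L2\,m_s(|\nabla v|^2e^v). \tag{4}$$
By mollification and dominated convergence, (4) holds for all $v\in C^1_b$.

Given $f\in C_b^1$, take $v=\frac p2\log(f^2+\delta)$. Then
$$|\nabla v|^2e^v\le p^2(f^2+\delta)^{p/2-1}|\nabla f|^2\,\mathbf 1_{\{f\ne0\}}.$$
Insert this in (4), let $\delta\downarrow0$, and divide by $p$. For $p<2$ the gradient term converges by monotone convergence. All other limits follow from dominated convergence. ∎

## 4. Proof of Theorem 2

### Two preliminary inequalities

Take $v=\varepsilon f$ in (4) and compare the terms of order $\varepsilon^2$, as in [16]. This gives the Poincaré inequality
$$\|f-m_s(f)\|_{2,s}^2\le L\|\nabla f\|_{2,s}^2,\qquad f\in C^1_b. \tag{5}$$

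Linearizing Proposition 4(a) gives a smoothing estimate. For $1<p<\infty$ and $f\in C_b$,
$$|\nabla G(s+1,s)f|\le c_p\big(G(s+1,s)|f|^p\big)^{1/p},\qquad c_p=2p+\frac1{(p-1)\sigma(1)}. \tag{6}$$
To prove it, write $G=G(s+1,s)$ and first let $f\in\mathcal P$. Fix $y\in\mathbb R^d$ and a unit vector $z$, and normalize $f$ so that $Gf^p(y)=1$. Then $g=Gf$ satisfies $0<g(y)\le1$. For $0<\varepsilon<1$ and $q=1+\varepsilon(p-1)$, Hölder's inequality gives $Gf^q(y)\le g(y)^{1-\varepsilon}$. Hence, by Proposition 4(a),
$$\log g(y+\varepsilon z)\le\frac{1-\varepsilon}{1+\varepsilon(p-1)}\log g(y)+\frac\varepsilon{2(p-1)\sigma(1)}.$$
Equality holds at $\varepsilon=0$, so
$$\langle\nabla g(y),z\rangle\le-p\,g(y)\log g(y)+\frac{g(y)}{2(p-1)\sigma(1)}\le\frac{c_p}2.$$
This proves (6) on $\mathcal P$, with constant $c_p/2$. For $f\in C_b$, apply it to $f^++\delta$ and $f^-+\delta$ and let $\delta\to0$.

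Put $H(t,s)=G(t,s)-m_s$. By (2), for $s\le r\le t$,
$$H(t,s)=G(t,r)H(r,s)=H(t,r)G(r,s).$$
Let $f\in C_b$ and $t\ge s+1$. Apply (6) on $[t-1,t]$ to $H(t-1,s)f$. It shows that $G(t,s)f\in C^1_b$ and, after integration, that
$$\|\nabla G(t,s)f\|_{p,t}\le c_p\|H(t-1,s)f\|_{p,t-1}. \tag{7}$$
In particular, $G(t,s)$ extends boundedly from $L^p(\mu_s)$ to $W^{1,p}(\mu_t)$, and the operator norms $A_p$ and $B_p$ can be computed on $C_b$.

### The set $\mathfrak A_p$ does not depend on $p$

Let $p,q\in(1,\infty)$. By Theorem 1(i), there is $T>0$ such that every $G(r+T,r)$ is a contraction both from $L^p$ to $L^q$ and from $L^q$ to $L^p$. For $t-s>2T$,
$$H(t,s)=G(t,t-T)\,H(t-T,s+T)\,G(s+T,s),$$
so $A_p(t,s)\le A_q(t-T,s+T)$. For $t-s\le2T$, use $A_p\le2$. Thus $\mathfrak A_q\subset\mathfrak A_p$, and by symmetry the two sets are equal. Call this set $\mathfrak A$.

### The equality $\mathfrak B_p=\mathfrak A$

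By (7), $B_p(t,s)\le c_pA_p(t-1,s)$, so $\mathfrak A\subset\mathfrak B_p$.

Conversely, let $\omega\in\mathfrak B_p$ and put $p'=p/(p-1)$. Choose $T>0$ such that every $G(r+T,r)$ is a contraction from $L^2$ to both $L^p$ and $L^{p'}$. Let $t\ge s+T+1$, and let $f\in C_b$ with $\|f\|_{2,s}\le1$. By (5), Hölder's inequality and (7),
$$\begin{aligned}
\|H(t,s)f\|_{2,t}^2&\le L\,\|\nabla G(t,s)f\|_{p,t}\,\|\nabla G(t,s)f\|_{p',t}\\
&\le L\,B_p(t,s+T)\;c_{p'}A_2(t-T-1,s).
\end{aligned}$$
Hence $F(t)=e^{-\omega(t-s)}A_2(t,s)$ satisfies
$$F(t)^2\le C\,F(t-T-1),\qquad t\ge s+T+1,$$
with $C$ independent of $s$ and $t$. Enlarge $C$ so that $C\ge2e^{|\omega|(T+1)}$. Then $F\le C$ on $[s,s+T+1]$, and by induction $F\le C$ on $[s,\infty)$. So $\omega\in\mathfrak A$.

### The rate $-k$

For $f\in C_b$ with $m_s(f)=0$, we have
$$\|1+\varepsilon f\|_{q,s}=1+\tfrac12(q-1)\varepsilon^2\|f\|_{2,s}^2+o(\varepsilon^2).$$
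The same expansion applies to $G(t,s)f$ and $\mu_t$. Apply Theorem 1(i) to $1+\varepsilon f$ with $q=2$ and $p=1+R(t-s)$. The terms of order $\varepsilon^2$ give $R(t-s)\|G(t,s)f\|_{2,t}^2\le\|f\|_{2,s}^2$. Therefore
$$A_2(t,s)\le R(t-s)^{-1/2}\le\sqrt{\Lambda/\eta}\;e^{-k(t-s)},$$
and $-k\in\mathfrak A$. ∎

**Remark.** The $L^p$ Poincaré inequalities for $p>2$ in [1, Theorem 5.2] follow from (5) by the standard median argument. Let $M$ be a $\mu_s$-median of $f\in C^1_b$. Each of the functions $g=((f-M)^\pm)^{p/2}$ vanishes on a set of measure at least $1/2$. So $m_s(g)^2\le\frac12m_s(g^2)$, and (5) gives $m_s(g^2)\le2L\,m_s(|\nabla g|^2)$. Adding the two inequalities and applying Hölder's inequality yields
$$\|f-M\|_{p,s}^p\le\tfrac12Lp^2\,\|f-M\|_{p,s}^{p-2}\,\|\nabla f\|_{p,s}^2.$$
Hence $\|f-m_s(f)\|_{p,s}\le2\|f-M\|_{p,s}\le p\sqrt{2L}\,\|\nabla f\|_{p,s}$. This inequality and (5) extend to the corresponding Sobolev spaces by density.

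## 5. The range of exponents is optimal

**Proposition 5.** *Fix $0<\eta\le\Lambda$, $k>0$, $s<t$ and $q>1$, and suppose that $p-1>R(t-s)(q-1)$. Then there are coefficients satisfying the hypotheses of Section 1 for which $G(t,s)$ is not bounded from $L^q(\mu_s)$ to $L^p(\mu_t)$.*

*Proof.* Take $d=1$ and $b(r,x)=-kx$. Let $Q$ be smooth with values in $[\eta,\Lambda]$, equal to $\eta$ for $r\le t$ and to $\Lambda$ for $r\ge t+\varepsilon$. The hypotheses hold with $\varphi=1+x^2$. For this Ornstein–Uhlenbeck equation, $\mu_r$ is the centred Gaussian measure of variance
$$w_r=2\int_r^\infty Q(u)\,e^{-2k(u-r)}\,du.$$
With $\tau=t-s$ and $Z$ a standard Gaussian variable,
$$G(t,s)f(x)=\mathbb E\,f\Big(e^{-k\tau}\big(x+\sqrt{\sigma(\tau)}\,Z\big)\Big),\qquad w_s=e^{-2k\tau}\big(\sigma(\tau)+w_t\big).$$
For $f(x)=\exp(\theta e^{k\tau}x)$, Gaussian integration gives
$$\log\frac{\|G(t,s)f\|_{p,t}}{\|f\|_{q,s}}=\frac{\theta^2}2\big[(p-q)w_t-(q-1)\sigma(\tau)\big].$$
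By assumption $(p-q)L>(q-1)\sigma(\tau)$, and $w_t\to L$ as $\varepsilon\to0$. Fix $\varepsilon$ so small that the bracket is positive, and let $\theta\to\infty$. ∎
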